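\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Invariance of the branch locus]{A short proof of the invariance of the branch locus for one-dimensional Pisot tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pisot substitution of degree $d$ determines a finite subset of the $d$-torus, its branch locus, which records the positions of the asymptotic tilings that are periodic under inflation. Barge, Diamond and Swanson showed that homeomorphic tiling spaces have affinely related branch loci. We prove this directly, without a rigidity theorem and without rewriting substitutions. The proof follows a single tile as it is inflated, carried across the homeomorphism, and deflated.
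\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Barge, Diamond and Swanson \cite{BDS} that the branch locus is a topological invariant of one-dimensional Pisot tiling spaces. Let $\phi$ be a substitution on a finite alphabet $\A$, and let $A$ be its \emph{abelianization}, the matrix whose $(i,j)$ entry counts the letters $i$ in $\phi(j)$. We always take $\phi$ to be \emph{primitive}, meaning that a power of $A$ is positive. Write $\lambda$ for the Perron--Frobenius eigenvalue and $(\lambda_i)$ for a positive left eigenvector. We call $\phi$ \emph{Pisot of degree $d$} if $\lambda>1$ has degree $d$ and its other conjugates have modulus less than $1$.

A \emph{tile of type $i$} is a closed interval of length $\lambda_i$ carrying the label $i$. The \emph{tiling space} $\T_\phi$ is the set of tilings of $\R$ whose finite patches spell factors of the words $\phi^k(i)$. Two tilings \emph{agree} on a set if they have the same tiles meeting that set. Agreement at a point implies agreement near that point. In the usual metric $\dist$, the tilings $x$ and $y$ are close when $x-e$ and $y$ agree on $[-R,R]$ for some small $e$ and large $R$. Translation $x\mapsto x-t$ is a flow on $\T_\phi$. We always take $\phi$ to be \emph{aperiodic}, meaning that this flow has no closed orbit. \emph{Inflation and substitution}, denoted $\Phi$, stretches a tiling by $\lambda$ and subdivides it according to $\phi$, so that
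\[
\Phi(x-t)=\Phi(x)-\lambda t .
\]

Distinct tilings $x,y$ form an \emph{asymptotic pair} if $\dist(x-t,y-t)\to0$ as $t\to+\infty$ or as $t\to-\infty$. A tiling is \emph{special} if it belongs to an asymptotic pair of $\Phi$-periodic tilings, and $\C_\phi$ denotes the set of special tilings. We use three standard facts. Each concerns a single tiling space, and each is already part of the setting in which the branch locus is defined.

\begin{enumerate}
\item[(F1)] The space $\T_\phi$ is compact and connected, and the flow is minimal and uniquely ergodic. Locally $\T_\phi$ is the product of a Cantor set and an orbit segment, so every path has the form $t\mapsto x-s(t)$ with $s$ continuous (\cite{AP}, \cite{S1}).
\item[(F2)] (Recognizability.) The map $\Phi$ is a homeomorphism, and there is $\rho>0$ such that $x$ and $y$ agree at $0$ whenever $\Phi(x)$ and $\Phi(y)$ agree on $[-\rho,\rho]$ (\cite{M}, \cite{S2}).\footnote{The second assertion follows from the first. By uniform continuity of $\Phi^{-1}$, for large $\rho$ the tilings $x-e$ and $y$ agree at $0$ for some $e$ with $\lambda|e|<\min\lambda_i$. Then $\Phi(x)-\lambda e$ and $\Phi(x)$ agree at $0$, so $e=0$.}
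\item[(F3)] The set $\C_\phi$ is finite and nonempty, and each member of an asymptotic pair has a translate in $\C_\phi$ (\cite[Corollary 3.9]{BD}).
\end{enumerate}

The proof in \cite{BDS} rests on the proof of the Barge--Swanson rigidity theorem \cite{BS}. That argument joins powers of the two substitutions by a chain of rewritings and a pair of morphisms, and the branch locus is then followed along the chain. A second route is available from the literature. Rigidity (\cite{BS}, or Kwapisz \cite{K} in all dimensions) replaces a homeomorphism by a conjugacy. As Barge and Olimb \cite{BO} point out, this conjugacy matches up the special tilings. One can then pass to the maximal equicontinuous factors, which are identified in \cite{BK} and \cite{BBK}. Both routes go through rigidity. G\"ahler \cite{G} has recently compared special tilings directly, for equivalences that commute with translation.

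Our proof constructs no conjugacy. It works with the countable sets of \emph{offsets}
\[
D(x,y):=\{t\in\R:\ x-t\text{ and }y\text{ have a tile in common}\}.
\]
A homeomorphism $f:\T_\phi\to\T_\psi$ stretches orbits by an average factor $c\ne0$, and it sends the orbit of each special tiling $x$ to the orbit of a special tiling $x'$. Let $\mu$ be the Perron--Frobenius eigenvalue for $\psi$. Inflate a common tile $n$ times, apply $f$, and deflate $k$ times. The result is that
\[
\kappa\,D(x,y)\subset D(x',y')
\]
for the sufficiently large limits $\kappa$ of the numbers $c\lambda^n/\mu^k$. This inclusion does all the work. Countability forces $\lambda$ and $\mu$ to have a common power. The case $x=y$ shows that a suitable $\kappa$ maps one return lattice into the other. The case $x\neq y$ shows that it maps one branch locus onto a translate of the other. The sign of $c$ plays no role, so orientation needs no separate treatment.

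Several ingredients are borrowed. Renormalizing $f$ by inflation and deflation is the idea behind Kwapisz's rigidity theorem \cite{K}. The average stretch $c$ appears there and in the work of Julien and Sadun \cite{JS}. That homeomorphisms preserve asymptotic orbits is basic to \cite{BD}, and the locally constant shift in Lemma~\ref{local} is a familiar device (compare \cite[Lemma 1]{BO}). The use of the density of the ratios $\lambda^n/\mu^k$ is classical in theorems of Cobham type; see \cite{CD} for such a theorem about tilings. What we add is the observation that it is enough to renormalize at the special tilings. These are fixed by a power of the inflation, so the only limit to be taken is that of a convergent sequence in a finite set of real numbers.

\section{Geometric Realization}\label{geom}

We recall the construction of the branch locus from \cite{BDS}. Let $\phi$ be Pisot of degree $d$, and let $\chi$ be the minimal polynomial of $\lambda$. The space $V:=\ker\chi(A)$ has dimension $d$, and the image of $\chi(A)$ is an invariant complement. Let $v_i$ be the projection to $V$, along this complement, of the $i$th standard basis vector. The $v_i$ generate an $A$-invariant lattice $\Gamma\subset V$. The left eigenvector defines a linear functional $\ell:V\to\R$ with
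\[
\ell(v_i)=\lambda_i,\qquad \ell(Av)=\lambda\,\ell(v).
\]
Since $\chi$ is irreducible, $\Q\Gamma$ has no $A$-invariant rational subspace other than $0$ and itself. In particular, $\ell$ is injective on $\Q\Gamma$.

In the strand model of $\T_\phi$ (\cite{BK}, \cite{BBK}), each tiling $x$ is represented by its \emph{strand}. This is a broken line in $V$ whose edges are labeled translates of the segments $[0,v_i]$, and $\ell$ maps its edges onto the tiles of $x$. The strand of $\Phi(x)$ is obtained from that of $x$ by applying $A$ and replacing the image of each edge of type $i$ by edges spelling $\phi(i)$. Among the broken lines over $x$, the strand is the one whose backward iterates stay uniformly close to the $\lambda$-eigenline. We write $\min I$ for the initial vertex of an edge $I$.

Let $\Theta(i)\subset\Gamma$ be the set of \emph{return vectors} $\min I-\min J$, where $I$ and $J$ are edges of type $i$ in one strand. We have $A^k\Theta(i)\subset\Theta(j)$ whenever $j$ occurs in $\phi^k(i)$. Hence the \emph{return lattice}
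\[
\Sigma:=\Gamma\cap\Big\langle\,\bigcup_{k\in\Z}(A|_V)^k\,\Theta(i)\Big\rangle
\]
does not depend on $i$. It is nonzero and $A$-invariant, so it has rank $d$. Fix a linear isomorphism $L:V\to\R^d$ with $L\Sigma=\Z^d$, and put $M_\phi:=L\,A|_V\,L^{-1}$. For an integer matrix $T$, let $F_T$ be the induced endomorphism of $\cT^d=\R^d/\Z^d$.

By minimality, for edges $I,J$ of any one strand the class of $\min I-\min J$ modulo $\Sigma$ depends only on their types. So there are $u_i\in\Gamma$ for which
\begin{equation}\label{beta}
\beta_\phi(x):=L(\min I-u_i)+\Z^d\in\cT^d
\end{equation}
is the same for all edges $I$ of the strand of $x$, where $i$ is the type of $I$. With the $u_i$ normalized as in \cite{BDS}, the map $\beta_\phi$ is the zeroth coordinate of \emph{geometric realization}, written in the basis given by $L$. Changing the $u_i$ only adds a constant to $\beta_\phi$, and we allow any choice. The \emph{branch locus} is
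\[
Br(\phi):=\beta_\phi(\C_\phi)\subset\cT^d .
\]

\begin{theorem}[{\cite[Theorem 1]{BDS}}]\label{main}
Let $\phi$ and $\psi$ be primitive, aperiodic Pisot substitutions with $\T_\phi$ homeomorphic to $\T_\psi$. Then they have the same degree $d$, and there exist $d\times d$ integer matrices $S,T$, positive integers $m_0,m_1$, and translations $\tau_0,\tau_1$ of $\cT^d$ such that
\[
ST=M_\phi^{m_0},\qquad TS=M_\psi^{m_1},
\]
\[
Br(\psi)=(\tau_0\circ F_T)(Br(\phi)),\qquad Br(\phi)=(\tau_1\circ F_S)(Br(\psi)).
\]
\end{theorem}

Taking determinants in $ST=M_\phi^{m_0}$ gives the unimodular case.

\begin{corollary}[{\cite[Corollary 2]{BDS}}]
If in addition $\lambda$ is an algebraic unit, then $T\in GL(d,\Z)$.
\end{corollary}

\section{Examples}

Two examples illustrate the sets $D(x,y)$. Neither is needed for the proof.

\begin{example}
Take the substitution $1\mapsto121$, $2\mapsto312$, $3\mapsto213$ of \cite[Example 1]{BDS}, with tiles of unit length. In every tiling, the tiles of type $1$ alternate with tiles of other types, and $\ell(\Sigma)=2\Z$. The four special tilings listed in \cite{BDS} all have a vertex at $0$. Two of them have a tile of type $1$ just to the right of $0$, and two have one just to the left. If $x$ is of the first kind and $y$ of the second, then $D(x,y)$ consists of odd integers. Any one of these offsets, read modulo $2\Z$, shows that $\beta_\phi(x)-\beta_\phi(y)=\frac12+\Z$. Lemma~\ref{arith} says that differences of branch points can always be read off in this way.
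\end{example}

\begin{example}
Let $\psi=\phi$ and $f=\Phi^{-1}$, so that $c=1/\lambda$ and $x'=\Phi^{-1}(x)$. By minimality $D(x',x')=D(x,x)$, and this set has a least positive element. Hence $c\,D(x,x)\not\subset D(x',x')$. This is why $\kappa$ has to be large in Lemma~\ref{key}.
\end{example}

\section{Proof of Theorem~\ref{main}}

Let $f:\T_\phi\to\T_\psi$ be a homeomorphism. Write $\Psi$ and $\mu$ for the inflation map and the eigenvalue of $\psi$. By (F1) and aperiodicity, $f$ maps each orbit bijectively onto an orbit, and
\[
f(x-t)=f(x)-s_x(t)
\]
for a unique homeomorphism $s_x:\R\to\R$ with $s_x(0)=0$. Uniqueness gives
\begin{equation}\label{cocycle}
s_{x-t}(u)=s_x(t+u)-s_x(t).
\end{equation}

\begin{lemma}\label{local}
For each $\epsilon>0$ there is $\delta>0$ with the following property. Suppose that $J$ is an interval containing $0$ and that $\dist(x-t,y-t)<\delta$ for all $t\in J$. Then $|s_x-s_y|<2\epsilon$ on $J$, and for some $e$ with $|e|<\epsilon$ the tilings $f(x)-e$ and $f(y)$ agree on $s_y(J)$.
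\end{lemma}

\begin{proof}
We may assume that every tile of $\psi$ is longer than $2\epsilon$. Since $f$ is uniformly continuous, we can choose $\delta$ so that for each $t\in J$ there is $e(t)\in(-\epsilon,\epsilon)$ for which $f(x-t)-e(t)$ and $f(y-t)$ agree at $0$. This number is unique, because two such numbers would produce overlapping tiles in $f(x-t)$. Put
\[
\sigma(t):=e(t)+s_x(t)-s_y(t).
\]
The condition on $e(t)$ says that $f(x)-\sigma(t)$ and $f(y)$ agree at $s_y(t)$.

Fix $t_0\in J$. For $t\in J$ near $t_0$, the tilings $f(x)-\sigma(t_0)$ and $f(y)$ still agree at $s_y(t)$, and $\sigma(t_0)-s_x(t)+s_y(t)$ still lies in $(-\epsilon,\epsilon)$. By uniqueness this number is $e(t)$, so $\sigma(t)=\sigma(t_0)$. Thus $\sigma$ is constant on $J$, with value $e:=e(0)$, and both claims follow.
\end{proof}

\begin{lemma}\label{slope}
{\rm(a)} There is $c\neq0$ such that $s_x(t)/t\to c$ as $|t|\to\infty$, for every $x$.

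{\rm(b)} For $x\in\C_\phi$, the orbit of $f(x)$ contains exactly one $x'\in\C_\psi$, and $x\mapsto x'$ is a bijection from $\C_\phi$ to $\C_\psi$.

For $f^{-1}$, the constant is $1/c$ and the bijection is $x'\mapsto x$.
\end{lemma}

\begin{proof}
(a) The function $h(x):=s_x(1)$ is continuous, by Lemma~\ref{local} with $J=[0,1]$. It never vanishes and $\T_\phi$ is connected, so its mean $c$ for the invariant probability measure is nonzero. By \eqref{cocycle},
\[
\int_0^t h(x-u)\,du=\int_t^{t+1}s_x(u)\,du-\int_0^1 s_x(u)\,du .
\]
As $s_x$ is monotone, the right side differs from $s_x(t)$ by at most $2\max|h|$. Divide by $t$ and use unique ergodicity. The time change of $f^{-1}$ at $f(x)$ is $s_x^{-1}$, so its constant is $1/c$.

(b) Let $(z,w)$ be an asymptotic pair with $z$ in the orbit of $x$. After translating the pair, we can apply Lemma~\ref{local} with $J$ a half-line. So $f(z)-e$ and $f(w)$ agree on a half-line, for some $e$. If they were equal, then $w=z-t_0$ for some $t_0\neq0$. Any limit point of $z-t$ in the asymptotic direction would then have period $t_0$, contrary to aperiodicity. Hence they form an asymptotic pair, and (F3) provides $x'$.

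If $x'$ and $x'-t$ are both fixed by $\Psi^k$ with $k\geq 1$, then $\mu^kt=t$ and so $t=0$. Thus $x'$ is unique. The same construction for $f^{-1}$ gives the inverse map.
\end{proof}

Choose $m\geq1$ so that $\Phi^m$ and $\Psi^m$ fix all special tilings. Call $\kappa\in\R$ a \emph{scale} of $f$ if $c\lambda^n/\mu^k\to\kappa$ along some sequence of pairs $(n,k)$ of multiples of $m$ with $n,k\to\infty$.

\begin{lemma}\label{key}
There is $K$ such that every scale $\kappa$ with $|\kappa|>K$ satisfies
\[
\kappa\,D(x,y)\subset D(x',y')\qquad\text{for all }x,y\in\C_\phi .
\]
\end{lemma}

\begin{proof}
Take $\rho$ from (F2) for $\psi$, and put $C:=\rho/(\mu-1)$. If $\Psi(z)$ and $\Psi(w)$ agree on $[-R,R]$ with $R\geq\rho$, then $z$ and $w$ agree on the interval of radius $(R-\rho)/\mu$ about $0$. This step takes the radius $C(\mu^k-1)$ to $C(\mu^{k-1}-1)$. By induction,
\begin{equation}\label{deflate}
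\text{if $\Psi^k(z)$ and $\Psi^k(w)$ agree on $[-C\mu^k,C\mu^k]$, then $z$ and $w$ agree at $0$.}
\end{equation}
Let $4r$ be the length of the shortest tile of $\phi$, and put $K:=C/r$. Let $\kappa$ be a scale with $|\kappa|>K$, and let $t\in D(x,y)$. Below, $(n,k)$ runs along a sequence defining $\kappa$. By Lemma~\ref{slope}(a),
\begin{equation}\label{limit}
s_z(\lambda^n u)/\mu^k\to\kappa u\qquad\text{for all }z\in\T_\phi,\ u\in\R .
\end{equation}

\emph{Inflate.} There are $p,q$ with $p-q=t$ such that $x-p$ and $y-q$ have a common tile centered at $0$. Since $\Phi^n$ fixes $x$ and $y$, the tilings
\[
x_n:=x-\lambda^np=\Phi^n(x-p),\qquad y_n:=y-\lambda^nq=\Phi^n(y-q)
\]
agree on $(-2r\lambda^n,2r\lambda^n)$.

\emph{Apply $f$.} For large $n$, Lemma~\ref{local} applies to $x_n,y_n$ with $\epsilon=1$ and $J=[-r\lambda^n,r\lambda^n]$. So there is $e_n$ with $|e_n|<1$ such that $f(x_n)-e_n$ and $f(y_n)$ agree on $s_{y_n}(J)$. By \eqref{cocycle}, the endpoints of this interval are
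\[
s_y(\lambda^n(q\pm r))-s_y(\lambda^nq).
\]
Divided by $\mu^k$, they tend to $\pm\kappa r$, by \eqref{limit}. Since $|\kappa|r>C$, the interval eventually contains $[-C\mu^k,C\mu^k]$.

\emph{Deflate.} Write $f(x)=x'-\xi$ and $f(y)=y'-\eta$. Since $\Psi^k$ fixes $x'$ and $y'$,
\[
f(x_n)-e_n=\Psi^k(x'-p_n),\qquad f(y_n)=\Psi^k(y'-q_n),
\]
where
\[
p_n:=\frac{\xi+s_x(\lambda^np)+e_n}{\mu^k}\to\kappa p,\qquad
q_n:=\frac{\eta+s_y(\lambda^nq)}{\mu^k}\to\kappa q .
\]
By \eqref{deflate}, $x'-p_n$ and $y'-q_n$ eventually agree at $0$. Thus $p_n-q_n$ translates a tile of $y'$ containing $q_n$ onto a tile of $x'$ containing $p_n$. The sequences $p_n$ and $q_n$ are bounded, so only finitely many tiles occur. Hence $p_n-q_n$ eventually lies in a finite subset of $D(x',y')$, and so does its limit $\kappa t$.
\end{proof}

\begin{corollary}\label{cor}
There are positive integers $a,b$ with $\lambda^a=\mu^b=:\theta$ such that, for all large integers $N$ and all $x,y\in\C_\phi$,
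\[
c\,\theta^N D(x,y)\subset D(x',y'),\qquad c^{-1}\theta^N D(x',y')\subset D(x,y).
\]
\end{corollary}

\begin{proof}
Suppose that $\log\lambda/\log\mu$ is irrational. By Kronecker's theorem, every real number with the sign of $c$ is then a scale. Pick $x\in\C_\phi$ and a nonzero $t\in D(x,x)$. By Lemma~\ref{key}, the countable set $D(x',x')$ contains a half-line, which is absurd.

So $\lambda^a=\mu^b$ for some positive multiples $a,b$ of $m$. The pairs $(n,k)=(a(j+N),bj)$, $j\to\infty$, show that $c\,\theta^N$ is a scale of $f$. Likewise $c^{-1}\theta^N$ is a scale of $f^{-1}$. Apply Lemma~\ref{key} to both maps.
\end{proof}

Nothing so far has used the Pisot hypothesis. It remains to express offsets in the coordinates of \S\ref{geom}. Put $\Lambda_\phi:=\ell(\Sigma)\subset\R$. Since $\ell$ is injective on $\Q\Gamma=\Q\Sigma$, the formula $\iota_\phi(\ell(v)):=Lv$ defines a $\Q$-linear isomorphism
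\[
\iota_\phi:\Q\Lambda_\phi\to\Q^d .
\]
It carries $\Lambda_\phi$ onto $\Z^d$ and turns multiplication by $\lambda$ into $M_\phi$.

\begin{lemma}\label{arith}
Let $x,y\in\C_\phi$.

{\rm(a)} Every $t\in D(x,y)$ lies in $\Q\Lambda_\phi$, and $\beta_\phi(x)-\beta_\phi(y)=\iota_\phi(t)+\Z^d$.

{\rm(b)} For all large $j$, we have $\lambda^j\Lambda_\phi\subset\langle D(y,y)\rangle\subset\Lambda_\phi$.
\end{lemma}

\begin{proof}
(a) If $z$ is a vertex of the strand of a special tiling, then $A^mz$ is a vertex of the same strand, so $A^mz-z\in\Gamma$. No conjugate of $\lambda$ is a root of unity, so $A^m-\mathrm{Id}$ is invertible on $V$ and on $\Q\Gamma$. Hence $z\in\Q\Gamma$. Now $t=\ell(\min I-\min J)$ for edges $I$ of $x$ and $J$ of $y$ of the same type. Use these two edges in \eqref{beta}; the terms $u_i$ cancel.

(b) By minimality, $D(y,y)=\ell\big(\bigcup_i\Theta(i)\big)\subset\Lambda_\phi$. Each vector of a basis of $\Sigma$ is a finite integer combination of vectors $(A|_V)^kv$, with $k\in\Z$ and $v$ a return vector. Applying $A^j$ with $j$ large makes all these exponents nonnegative, and $A$ takes return vectors to return vectors. Now apply $\ell$.
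\end{proof}

We can now prove Theorem~\ref{main}. Fix $y\in\C_\phi$. By Lemma~\ref{arith}(b) and Corollary~\ref{cor}, for all large $j$ and $N$,
\[
c\,\theta^{N+j}\Lambda_\phi\subset c\,\theta^N\langle D(y,y)\rangle\subset\langle D(y',y')\rangle\subset\Lambda_\psi ,
\]
and similarly in the other direction. So we can fix $N$ so large that Corollary~\ref{cor} applies and that $\kappa:=c\,\theta^N$ and $\kappa':=c^{-1}\theta^N$ satisfy
\[
\kappa\Lambda_\phi\subset\Lambda_\psi,\qquad\kappa'\Lambda_\psi\subset\Lambda_\phi .
\]
The two groups therefore have the same rank $d$, and
\[
T:=\iota_\psi\circ\kappa\circ\iota_\phi^{-1},\qquad S:=\iota_\phi\circ\kappa'\circ\iota_\psi^{-1}
\]
are $d\times d$ integer matrices. Since $\kappa\kappa'=\lambda^{2aN}=\mu^{2bN}$, we have
\[
ST=M_\phi^{2aN},\qquad TS=M_\psi^{2bN}.
\]

Given $x\in\C_\phi$, choose $t\in D(x,y)$; this is possible because every tiling contains every type of tile. Then $\kappa t\in D(x',y')$, and Lemma~\ref{arith}(a), applied to $\psi$ and to $\phi$, gives
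\[
\beta_\psi(x')-\beta_\psi(y')=\iota_\psi(\kappa t)+\Z^d=T\iota_\phi(t)+\Z^d=F_T\big(\beta_\phi(x)-\beta_\phi(y)\big).
\]
Let $\tau_0$ be translation by $\beta_\psi(y')-F_T(\beta_\phi(y))$. Then $\beta_\psi(x')=(\tau_0\circ F_T)(\beta_\phi(x))$ for every $x\in\C_\phi$. Since $x\mapsto x'$ maps onto $\C_\psi$, we conclude that $Br(\psi)=(\tau_0\circ F_T)(Br(\phi))$. The same argument with $\kappa'$ in place of $\kappa$ gives a translation $\tau_1$ with $Br(\phi)=(\tau_1\circ F_S)(Br(\psi))$. \qed

\end{document}
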